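# Chern–Mather classes in intersection homology via the Nash blowup

Claude

*Autonomous unpublished manuscript*

For a complex algebraic variety $X$ of pure dimension $n$, middle perversity intersection homology sits between cohomology and homology:
$$H^{2n-k}(X)\xrightarrow{\ \alpha_X\ } IH_k(X)\xrightarrow{\ \omega_X\ } H_k(X),\qquad \omega_X\alpha_X=\cap\,[X].$$
The Chern classes of Mather, Schwartz [Sc] and MacPherson [MP] belong to the last group. One would like to have preferred preimages of them under $\omega_X$.

With integer coefficients there may be no preimage, by an example of Goresky. An example of Verdier shows that two small resolutions can suggest different preimages. Both examples are described in [BG]. With rational coefficients every algebraic cycle lifts, as proved by Yokura [Y] for isolated singularities and in [BBFGK] in general. Weber [We1] later deduced this from the decomposition theorem. These lifts depend on choices.

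Brasselet and Weber [BW] proved that the Chern–Mather classes have a canonical lift. They embed $X$ and form the chain of polar varieties of a generic flag. They push fundamental classes along this chain, using an existence and uniqueness theorem for inclusions of codimension one taken from [BBFGK] (see also [We2]). Finally they vary the flag in a family to show that the result does not depend on it.

This note gives a shorter proof. It needs no embedding, polar varieties, transversality or codimension one theorem, and there is no choice whose influence must be removed afterwards. The lift depends on the abstract variety alone, and the variety need not be quasi-projective.

Here is the idea. The Chern–Mather class is the direct image of a class on the Nash blowup $\pi:\hat X\to X$, and that class has an obvious lift. So it is enough to lift $\pi_*$. There is a natural map to $IH_*(X)$ from the term $P_0$ of the perverse filtration of $IH_*(\hat X)$. We extend it by zero on the subspaces $\eta^sP_{-s}$, $s\ge 1$, where $\eta$ is the Plücker class. In §2 and §3 we check that this extension makes sense and lifts $\pi_*$. The theorem follows in §4, together with its consequence for Chern–Schwartz–MacPherson classes.

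The only deep input is the decomposition theorem with relative hard Lefschetz [BBD]. The earlier proof also rests on [BBD], and its codimension one step implies hard Lefschetz for intersection homology [We2, Proposition 5.4]. The idea of selecting a splitting by means of a Lefschetz operator is Deligne's. Lemma 2.1 is a dual form of a special case of his construction ([De, §2], and [dC1, §2.4] for filtered spaces), and we prove it directly. The map on $P_0$ is standard, see [dC2, §4.3]. The device of comparing morphisms over a dense open set is used in [We1].

## 1. Reminder on the intersection homology sheaf

Varieties are reduced, separated and of pure dimension $n$. A variety of mixed dimension is treated one component at a time. Coefficients are rational, and homology and intersection homology have closed supports.

Let $IC_X$ be the intersection complex, normalized to be perverse, and let $\mathbf D_X$ be the dualizing complex shifted by $-n$. Both equal $\mathbf Q[n]$ on the regular part $X_{\rm reg}$, and
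$$IH_k(X)=H^{n-k}(X;IC_X),\qquad H_k(X)=H^{n-k}(X;\mathbf D_X).$$
The maps $\alpha_X$ and $\omega_X$ come from morphisms $\mathbf Q_X[n]\to IC_X\to\mathbf D_X$ which are the identity on $X_{\rm reg}$ [GM]. Let $U\subset X$ be a dense Zariski open set.

**Fact 1.1** (Verdier duality). *For a bounded constructible complex $A$ we have $\operatorname{Hom}(A,\mathbf D_X)=H^n_c(X;A)^*$. Restriction of morphisms to $U$ is the transpose of $H^n_c(U;A)\to H^n_c(X;A)$.*

**Fact 1.2.** *The map $H^k_c(U;IC_X)\to H^k_c(X;IC_X)$ is onto for $k\ge n$.*

*Proof.* Put $Z=X\setminus U$. By the support conditions, $\mathcal H^j(IC_X)|_Z$ is zero for $j<-n$ and has support of complex dimension at most $-j-1$ for $j\geq -n$. Hence $H^k_c(Z;IC_X)=0$ for $k>n-2$. Now use the long exact sequence of $U$, $X$ and $Z$. $\square$

Let $\pi:Y\to X$ be a projective morphism, and let $\eta\in H^2(Y)$ be the first Chern class of a $\pi$-ample line bundle. Put $K=R\pi_*IC_Y$. Write $\tau_{\le t}K$ for its perverse truncations and $K^t$ for its perverse cohomology sheaves. Multiplication by $\eta$ is a morphism $K\to K[2]$. It induces morphisms $\tau_{\le t}K\to(\tau_{\le t+2}K)[2]$ and $K^t\to K^{t+2}$.

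**Theorem 1.3** ([BBD, 6.2.5 and 6.2.10], [Sa]; see also [dCM, §1.6]).

1. *There exists an isomorphism $K\simeq\bigoplus_tK^t[-t]$, and each $K^t$ is semisimple.*
2. *For $t\ge0$, the morphism $\eta^t:K^{-t}\to K^t$ is an isomorphism.*

By part 1, $\tau_{\le t}K\to K$ is the inclusion of a direct summand. So the groups
$$P_t=H^*(X;\tau_{\le t}K)\subset H^*(X;K)=IH_*(Y)$$
form a finite increasing filtration by graded subspaces, with $P_t/P_{t-1}=H^*(X;K^t[-t])$. This is the *perverse filtration*. It depends only on $\pi$, and not on the isomorphism in part 1. By the remarks on $\eta$ and by part 2,
$$\eta P_t\subset P_{t+2},\qquad \eta^s:P_{-s}/P_{-s-1}\xrightarrow{\ \simeq\ }P_s/P_{s-1}\quad\text{for } s\ge1. \tag{1.4}$$

## 2. A lemma on filtered vector spaces

**Lemma 2.1.** *Let $H$ be a vector space with a finite increasing filtration $P_\bullet$ and an endomorphism $\eta$ satisfying (1.4). Put $W=\sum_{s\ge1}\eta^sP_{-s}$. Then*
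$$P_0+W=H,\qquad P_0\cap W=\eta P_{-2}.$$

*Proof.* Surjectivity in (1.4) says that $P_s=P_{s-1}+\eta^sP_{-s}$ for $s\geq 1$. This gives the first equality.

Clearly $\eta P_{-2}\subset P_0\cap W$. Conversely, suppose that
$$x=\eta y_1+\dots+\eta^sy_s\in P_0,\qquad y_j\in P_{-j}.$$
Since $\eta^jy_j\in P_j$ for each $j$, the last term lies in $P_{s-1}$. Injectivity in (1.4) gives $y_s\in P_{-s-1}$. If $s=1$, then $x\in\eta P_{-2}$. If $s>1$, then $\eta y_s\in P_{-(s-1)}$, so we can shorten the sum by replacing $y_{s-1}$ with $y_{s-1}+\eta y_s$. We conclude by induction on $s$. $\square$

## 3. Construction of a direct image in intersection homology

Keep the notation of §1 and assume that $\pi$ is birational. That is, $\pi$ is an isomorphism over a smooth dense Zariski open set $U\subset X$, and $\pi^{-1}(U)$ is dense in $Y$. Then $K|_U=\mathbf Q[n]$, so $K^t|_U=0$ for $t\ne0$.

Being semisimple, $K^0$ is the sum of $IC_X$ and a perverse sheaf supported on $X\setminus U$. Hence there is a morphism $p:K^0\to IC_X$ which is the identity on $U$.

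The sheaf $IC_X$ has no nonzero perverse subsheaf supported on $X\setminus U$. So a morphism from a perverse sheaf to $IC_X$ is zero if it is zero on $U$. It follows that $p$ is unique, that it does not change when $U$ is shrunk, and that $p\eta:K^{-2}\to IC_X$ is zero.

Let $\rho$ be the composition $\tau_{\le0}K\to K^0\xrightarrow{p}IC_X$. It induces a map
$$\rho:P_0\to IH_*(X)\qquad\text{with}\qquad\rho(\eta P_{-2})=0 .$$
By Lemma 2.1, this map has exactly one linear extension to $IH_*(Y)$ which vanishes on $W$.

*Definition 3.1.* We denote this extension by $\lambda:IH_*(Y)\to IH_*(X)$. Thus
$$\lambda|_{P_0}=\rho,\qquad \lambda(\eta^sP_{-s})=0\quad\text{for } s\ge1 .$$

The map $\lambda$ depends only on $\pi$ and $\eta$. It preserves degrees, since $P_0$ and $W$ are graded.

**Proposition 3.2.** *The map $\lambda$ lifts the direct image in homology: $\omega_X\lambda=\pi_*\omega_Y$.*

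*Proof.* Let $A$ be a direct summand of $K$ and let $j\ge0$. Since $\pi$ is proper, Fact 1.2 for $\pi^{-1}(U)\subset Y$ says that $H_c^{n+j}(U;K)\to H_c^{n+j}(X;K)$ is onto. The same is then true for $A$. By Fact 1.1,
$$\text{a morphism } A[j]\to\mathbf D_X \text{ is determined by its restriction to } U. \tag{$*$}$$

The map $\pi_*\omega_Y$ is induced by the morphism $\theta:K\to R\pi_*\mathbf D_Y\to\mathbf D_X$, which is the identity on $U$. As $IH_*(Y)=P_0+W$, we need to show that $\theta$ equals $\omega_X\rho$ on $P_0$ and vanishes on $W$.

The morphisms $\theta$ and $\omega_X\rho$ from $\tau_{\le0}K$ to $\mathbf D_X$ agree on $U$. By $(*)$ with $A=\tau_{\le0}K$ and $j=0$, they are equal.

For $s\ge1$, the restriction of $\theta\eta^s$ to $P_{-s}$ is induced by a morphism $(\tau_{\le-s}K)[-2s]\to\mathbf D_X$. By the two parts of Theorem 1.3, its source is isomorphic to
$$\bigoplus_{t\ge s}K^{-t}[t-2s]\ \simeq\ \bigoplus_{t\ge s}\big(K^{t}[-t]\big)[2(t-s)].$$
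Each $K^t[-t]$ here is a direct summand of $K$ which is zero on $U$, and $2(t-s)\ge0$. By $(*)$ the morphism is zero. $\square$

## 4. Lifting the Chern–Mather classes

Let $G\to X$ be the Grassmannian of locally free quotients of rank $n$ of $\Omega^1_X$. This projection is an isomorphism over $X_{\rm reg}$. The *Nash blowup* $\pi:\hat X\to X$ is the closure of $X_{\rm reg}$ in $G$, and the *Nash bundle* $T$ on $\hat X$ is the dual of the universal quotient. When $X$ lies in a manifold, $\hat X$ is the usual space of limits of tangent planes, with its tautological bundle. The Chern–Mather classes [MP] are
$$c^M_{n-i}(X)=\pi_*\big(c^i(T)\cap[\hat X]\big)\in H_{2(n-i)}(X).$$

The Plücker embedding $G\subset\mathbf P(\Lambda^n\Omega^1_X)$ shows that $\pi$ is projective and that $\det T^*$ is $\pi$-ample. So §3 applies with $Y=\hat X$, $U=X_{\rm reg}$ and $\eta=-c^1(T)$.

*Definition 4.1.* We put
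$$\tilde c^{\,i}(X)=\lambda\big(\alpha_{\hat X}\,c^i(T)\big)\in IH_{2(n-i)}(X).$$

We obtain the main theorem of Brasselet and Weber [BW, Theorem 5.1] in the following form.

**Theorem 4.2.** *For every complex algebraic variety $X$ we have $\omega_X\tilde c^{\,i}(X)=c^M_{n-i}(X)$. This lift is canonical: it depends only on $X$, and $f^*\tilde c^{\,i}(X)=\tilde c^{\,i}(X')$ for every isomorphism or open embedding $f:X'\to X$.*

*Proof.* By Proposition 3.2,
$$\omega_X\tilde c^{\,i}(X)=\pi_*\,\omega_{\hat X}\,\alpha_{\hat X}\,c^i(T)=\pi_*\big(c^i(T)\cap[\hat X]\big)=c^M_{n-i}(X).$$
The objects $\hat X$, $T$, $\eta$, $\tau_{\le t}K$ and $p$ are determined by $X$, and $f$ pulls them back to the corresponding objects for $X'$. Thus $f^*$ sends $P_0$ and $W$ into their counterparts for $X'$ and commutes with $\rho$. Therefore it commutes with $\lambda$, and it sends $\tilde c^{\,i}(X)$ to $\tilde c^{\,i}(X')$. $\square$

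Their application [BW, Theorem 5.2] follows by the argument they give.

**Theorem 4.3.** *If $X$ is irreducible and its singular set is finite, then its Chern–Schwartz–MacPherson class $c_*(X)$ has a canonical preimage in $IH_*(X)$.*

*Proof.* By [MP], $c_*(X)=c^M_*(X)+\sum_a(1-Eu_X(a))[a]$, where $a$ runs over the singular points and $Eu_X$ is the local Euler obstruction. Theorem 4.2 lifts the first term. The second has a unique lift, because $\omega_X:IH_0(X)\to H_0(X)$ is bijective for irreducible $X$. Indeed, both groups have the class of a regular point as a basis if $X$ is compact, and both vanish otherwise. $\square$

*Remark 4.4.* The polar lift of [BW] is attached to an embedded variety, and Weber conjectured that it does not depend on the embedding [We2, Example 6.1]. We do not claim that it always equals the lift of Definition 4.1, and we do not address that conjecture. The two lifts agree in Verdier's example, as we now check.

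## 5. Verdier's example

Let $X\subset\mathbf P^4$ be the cone $z_0z_3=z_1z_2$, with vertex $v$. The partial derivatives of the equation generate the ideal of $v$, so $\hat X$ is the blowup of $v$. It is smooth, with exceptional divisor $E\simeq\mathbf P^1\times\mathbf P^1$.

Let $e$ be the class of $E$ and $h$ the hyperplane class. On $\hat X$ we have $he=0$ and $h^3=e^3=2[pt]$. The differential of the equation gives an exact sequence
$$0\to T\to\pi^*T\mathbf P^4\to\pi^*\mathcal O(2)\otimes\mathcal O(-E)\to0 .$$
Hence
$$c^*(T)=\frac{(1+h)^5}{1+2h-e}=1+(3h+e)+(4h^2+e^2)+6[pt],\qquad\eta=-3h-e.$$

The stalk cohomology of $K$ at $v$ is the cohomology of $E$, of dimensions $1,2,1$ in degrees $-3,-1,1$. That of $IC_X$ has dimensions $1,1$ in degrees $-3,-1$, since the link of $v$ is $S^2\times S^3$. It follows that
$$K\simeq \mathbf Q_v[1]\oplus IC_X\oplus\mathbf Q_v[-1].$$
So $P_{-1}$ is a line in $H^2(\hat X)$ whose elements vanish outside $E$. Thus $P_{-1}=\mathbf Qe$ and $W=\mathbf Q\,\eta e=\mathbf Qe^2$, which gives $\lambda(e)=\lambda(e^2)=0$.

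The map $\lambda$ is $H^*(X)$-linear, because $\rho$ is and because $P_0$ and $W$ are submodules. By Proposition 3.2, it sends $[\hat X]$ to $[X]$ and $[pt]$ to $[pt]$. Therefore
$$\tilde c^{\,*}(X)=(1+3h+4h^2)\cap[X]+6[pt]=[X]+3(p_1+p_2)+4(d_1+d_2)+6[pt],$$
where $d_1,d_2$ are lines of the two rulings of the base of the cone and $p_1,p_2$ are the cones over them. This is the class obtained from polar varieties in [BW, §7].
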